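# The law of slow convergence to the equilibrium points in the pseudo-Newtonian planar circular restricted three-body problem

Claude

*Autonomous unpublished manuscript*

## Abstract

In the pseudo-Newtonian planar circular restricted three-body problem, the Newton-Raphson method has been observed to become very slow just after libration points annihilate. We derive the law of this slowing down from a theorem on Newton's method past a fold in any dimension. At parameter distance $\delta$ from the fold, the iterates are trapped for an exponentially distributed time of order $\delta^{-1/2}$. They are then ejected along the kernel of the Jacobian with an inverse-square density. For equal masses, just above the value of the transition parameter at which the outer collinear points vanish, this gives an exact exponential limit law for the number of iterations, with an explicit rate. Attracting cycles of every large period occur arbitrarily close to that value, so open sets of initial conditions never converge. For unequal masses we obtain two-sided bounds on the same time scale. At the last, degenerate, bifurcation of the equal-mass problem we obtain a power-law lower bound. We also prove that the maximum number of libration points is thirteen for every mass ratio.

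## 1 Introduction

The circular restricted three-body problem (Szebehely 1967) is often modified by adding terms to its effective potential. Dubeibe et al. (2017) introduced a pseudo-Newtonian version, in which a transition parameter $\epsilon$ controls the first relativistic correction.

Zotos (2017) computed the libration points and the Newton-Raphson basins of this model for equal masses. He found that the outer collinear points disappear at $\epsilon_2\approx0.40306154$ and the non-collinear points at $\epsilon_4\approx0.86861363$. Just above these values, the regions formerly occupied by their basins fill with initial conditions that need more than 500 iterations. In his computations these eventually reach the central point $L_1$. Later work treats the pseudo-Newtonian Sitnikov problem (Zotos et al. 2018), the pseudo-Newtonian four-body problem (Suraj et al. 2019) and prolate primaries (Zotos 2020). In all of these studies the basins are explored numerically.

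Several rigorous results are close to our subject. At a fold itself, Newton's method converges with ratio $1/2$ along the kernel (Reddien 1978; Griewank 1980). For the equation $x^2+1=0$ it is conjugate to angle doubling and preserves the Cauchy density (Strang 1991; Skowronek and Góra 2007). Escape through small holes in expanding interval maps is well understood (Keller and Liverani 2009). Attracting cycles of Newton maps are classically found by following an inflection point (Curry et al. 1983). The exponent $-1/2$ is also familiar from the regular passage through a saddle-node bottleneck (e.g., Canela et al. 2021), although the delay studied here is chaotic. We know of no earlier limit law for the running time, or for the final root, of Newton's method past a fold.

The model is described in Section 2. Section 3 counts the equilibrium points and identifies the folds for all mass ratios. Section 4 contains the general limit law (Theorem 1), its explicit form at $\epsilon_2$ (Theorem 2) and the remaining cases. Section 5 collects the conclusions.

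## 2 Properties of the mathematical model

The primaries $P_1=(-\mu,0)$ and $P_2=(1-\mu,0)$ have masses $m_1=1-\mu$ and $m_2=\mu$, with $0<\mu\le1/2$. Let $r_i$ be the distance from $P_i$ to $z=(x,y)$. In the usual units the effective potential is

$$
\Omega=\sum_{i=1}^2\left(\frac{m_i}{r_i}-\frac{\epsilon m_i^3}{2r_i^3}\right)+\frac{x^2+y^2}{2}.
$$

The physical range is $\epsilon\le1$, but we allow every $\epsilon>0$.

As is usual for forces that depend only on the distances (e.g., Elipe 1992), we use $x^2+y^2=m_1r_1^2+m_2r_2^2-m_1m_2$ to write

$$
\nabla\Omega=\sum_i m_i\varphi_i(r_i)\,\mathbf n_i,\qquad
\varphi_i(r)=r-\frac1{r^2}+\frac{a_i}{r^4}=\frac{a_i-H(r)}{r^4}. \tag{1}
$$

Here $\mathbf n_i=\nabla r_i$, $a_i=\frac32\epsilon m_i^2$ and $H(r)=r^2-r^5$. On the $x$ axis,

$$
\Omega_{xy}=0,\qquad \Omega_{yy}=\sum_i m_i\varphi_i(r_i)/r_i. \tag{2}
$$

The function $H$ increases up to $\bar r=(2/5)^{1/3}$ and then decreases. Its maximum is $\bar a=\frac35(2/5)^{2/3}<1/3$. Thus $\varphi_i$ has two simple zeros $r_i^-<\bar r<r_i^+<1$ if $a_i<\bar a$, a double zero if $a_i=\bar a$, and none if $a_i>\bar a$.

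The Newton-Raphson map is $N(z)=z-(D^2\Omega)^{-1}\nabla\Omega$. Near a primary the term $r_i^{-3}$ dominates, so $DN\to\frac54I$. By analyticity, $N$ is defined and $DN$ is invertible almost everywhere.

## 3 Parametric evolution of the equilibrium points

**Proposition 1.** *For all $\mu$ and $\epsilon$, counting multiplicity along the axis, there are at most three collinear points between the primaries and at most two beyond each primary. There are at most thirteen equilibrium points in all. For every $\mu$ this number is attained when $\epsilon$ is small.*

*Proof.* Between the primaries put $t=r_2/r_1$. The equilibrium condition becomes

$$
m_1t^4\left[a_1(1+t)^5-3t-3t^2-t^3\right]-m_2\left[a_2(1+t)^5-t^2-3t^3-3t^4\right]=0.
$$

Its first five coefficients are

$$
-m_2a_2,\quad -5m_2a_2,\quad m_2(1-10a_2),\quad m_2(3-10a_2),\quad m_2(3-5a_2)+m_1a_1 .
$$

They change sign at most once, and by symmetry so do the last five. Descartes' rule allows at most three positive roots.

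At distance $r$ beyond $P_i$, with $j\ne i$, the condition is

$$
G_i(r):=m_i\varphi_i(r)+m_j\varphi_j(1+r)=0. \tag{3}
$$

The second term is positive, so a solution requires $a_i<H(r)\le\bar a$. The coefficients of $r^4(1+r)^4G_i$ are

$$
m_ia_i,\quad 4m_ia_i,\quad m_i(6a_i-1),\quad 4m_i(a_i-1),\quad m_i(a_i-6)+m_ja_j,\quad 3(m_j-m_i),
$$

followed by four positive ones. The fourth is negative. If $m_j\ge m_i$ the sixth is non-negative, and otherwise the fifth is negative. In both cases there are two sign changes.

By (1), a point off the axis is an equilibrium exactly when $\varphi_1(r_1)=\varphi_2(r_2)=0$. Each pair of zeros with $r_1+r_2>1$ gives two points. The total is therefore at most $7+6$, unless there are eight non-collinear points.

In that case $r_1^-+r_2^->1$ and $r_2^-\le r_1^-$. Put $s=r_1^-\in(1/2,\bar r)$. Since $H(r)/r^2$ decreases,

$$
m_2/m_1=\sqrt{a_2/a_1}\ge r_2^-/s>1/s-1 .
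$$

A zero of $G_1$ would have $r>s$ and hence $\varphi_2(1+r)>1$. Since $-\varphi_1(r)\le 1/(4a_1)-r$, it would follow that

$$
\frac1{4H(s)}>s+\frac1s-1 .
$$

For $s\le0.6$ the left side is at most $8/7$ and the right side is at least $19/15$. For $s\ge0.6$ the left side is below $1$ and the right side is not. So $G_1$ has no zero, and the total is at most $5+8$.

For small $\epsilon$ the three classical collinear points persist, and a sign change gives one more on each side of each primary. Also $r_i^->\sqrt{a_i}$ and $r_i^+=1-O(\epsilon)$, which gives six non-collinear points. ∎

Now let $F(z,\delta)$ be a smooth family of maps from an open subset of $\mathbb R^d$ to $\mathbb R^d$. Suppose that $F(z_*,0)=0$ and that the kernel of $DF(z_*,0)$ is spanned by a unit vector $e$. Let $\psi\neq0$ be orthogonal to the range of $DF(z_*,0)$. We call $z_*$ a *fold* if

$$
\sigma^2:=\frac{2\,\psi\cdot\partial_\delta F}{\psi\cdot D^2F(e,e)}\in(0,\infty). \tag{4}
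$$

We take $\sigma>0$. The *kernel line* is $\ell=\{z_*+te:t\in\mathbb R\}$. In our problem $F=\nabla\Omega$, $\psi=e$, and $\delta$ is the excess of $\epsilon$ over a critical value.

**Proposition 2.** *Put $\epsilon^T=(2/5)^{5/3}/m_1^2<1$.*

*(a) For $i=1,2$ there is a value $\epsilon^{(i)}$ such that two non-degenerate equilibria lie beyond $P_i$ for $\epsilon<\epsilon^{(i)}$, and none for $\epsilon>\epsilon^{(i)}$. They merge in a fold whose kernel line is the $x$ axis. Moreover $\epsilon^{(1)}<\epsilon^T$.*

*(b) If $\mu<1/2$, then $\epsilon^{(1)}<\epsilon^{(2)}$.*

*(c) Non-collinear equilibria exist exactly when $\epsilon\le\epsilon^T$. If $\mu<1/2$, those present at $\epsilon^T$ are folds.*

*Proof.* (a) The function $G_i$ tends to $+\infty$ at both ends, and $\partial_\epsilon G_i>0$. Its minimum is negative for small $\epsilon$ and positive when $a_i\ge\bar a$, so it vanishes for exactly one $\epsilon$. By Proposition 1, $G_i''>0$ at the resulting zero. At every zero of $G_i$, (2) and (3) give

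$$
\Omega_{yy}=m_j\varphi_j(1+r)\left(\frac1{1+r}-\frac1r\right)<0. \tag{5}
$$

Hence (4) holds with $\sigma^2=2\partial_\epsilon G_i/G_i''$.

(b) Let $G_1(r)=0$. Put $q=m_2/m_1$, $A=(1+qr)^{-2}$ and $B=(1+r)^{-2}$. Then

$$
G_1(r)-qG_2(qr)=(1-q^2)(r-m_2a_1B^2)+m_2(A-B)\bigl(1-a_1(A+B)\bigr).
$$

This is positive because $a_1<\min(r,1/3)$. Hence $G_2(qr)<0$.

(c) The first claim follows from $2\bar r>1$. At $\epsilon^T$ we have $r_1=\bar r$, while $r_2$ is a simple zero of $\varphi_2$. The Hessian is $m_2\varphi_2'\mathbf n_2\mathbf n_2^T$, so $e\perp\mathbf n_2$. Along $\ell$ the distance $r_2$ changes by $O(t^2)$, which changes $\Omega$ only by $O(t^4)$. Therefore

$$
\sigma^2=\frac{2\partial_\epsilon\varphi_1(\bar r)}{\varphi_1''(\bar r)(\mathbf n_1\cdot e)^2}=\frac{m_1^2}{2(\mathbf n_1\cdot e)^2}. \qquad ∎
$$

For equal masses, $\epsilon^{(1)}=\epsilon^{(2)}=\epsilon_2$ and $\epsilon^T=4(2/5)^{5/3}=\epsilon_4$.

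## 4 The basins of attraction

### 4.1 The general limit law

Let $N_\delta$ be the Newton map of a family $F$ as above. For a fold $z_*$, let $\mathcal B(z_*)$ be the set of points whose $N_0$-orbit converges to $z_*$ tangentially to $\ell$. A pair $(z,w)$, consisting of a point and a vector, is *aligned* with $z_*$ if $z\in\mathcal B(z_*)$ and the vectors $DN_0^n(z)w$ are non-zero and make an angle with $\ell$ that tends to zero. We equip $\ell$ with the measure

$$
d\nu=\frac{\sigma}{2\pi}\,\frac{dt}{t^2}. \tag{6}
$$

Take finitely many folds $z^i$, with data $e_i,\ell_i,\nu_i$, and finitely many non-degenerate roots $L_j$ of $F(\cdot,0)$. The latter persist for small $\delta$. Fix a tolerance so small that Newton's method is a contraction on the ball of twice that radius about each $L_j$. Let $\mathcal N$ be the number of iterations of $N_\delta$ needed to come within this tolerance of some $L_j$, with $\mathcal N=\infty$ if that never happens.

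We define a continuous-time Markov chain $Y$ using only the dynamics at $\delta=0$. Its states are the folds, the roots $L_j$, and an extra state $\dagger$. The roots and $\dagger$ are absorbing. Split $\ell_i$ into

- the sets $E_{ij}$ of points whose $N_0$-orbit converges to $L_j$;
- the sets $A_{ik}$ of points $z$ such that $(z,e_i)$ is aligned with $z^k$;
- the remainder $Z_i$.

From $z^i$ the chain jumps to $L_j$ at rate $\nu_i(E_{ij})$, to $z^k\ne z^i$ at rate $\nu_i(A_{ik})$, and to $\dagger$ at rate $\nu_i(Z_i)$. These rates are finite, because $A_{ii}$ contains a punctured neighbourhood of $z^i$ in $\ell_i$ (Lemma 2).

**Theorem 1.** *Suppose that $DN_0$ is invertible almost everywhere. Let the initial condition have any fixed probability density on $\mathcal B(z^i)$, and let $Y_0=z^i$. For $\tau>0$, let $p_j(\delta,\tau)$ be the probability that $\sqrt\delta\,\mathcal N\le\tau$ and that the root reached is $L_j$. Then*

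$$
\mathbb P(Y_\tau=L_j)\le\liminf_{\delta\downarrow0}p_j(\delta,\tau)\le\limsup_{\delta\downarrow0}p_j(\delta,\tau)\le\mathbb P(Y_\tau=L_j)+\mathbb P(Y_\tau=\dagger).
$$

*In particular, if the sets $Z_k$ have zero length, then $p_j(\delta,\tau)\to\mathbb P(Y_\tau=L_j)$. In every case*

$$
\liminf_{\delta\downarrow0}\mathbb P(\sqrt\delta\,\mathcal N>\tau)\ge e^{-b\tau}, \tag{7}
$$

*where $b<\infty$ is the total jump rate out of $z^i$.*

### 4.2 Proof of the limit law

We follow probability densities on curves, as in the method of standard pairs (Chernov and Dolgopyat 2009). Their variation is controlled by an inequality of the type introduced by Lasota and Yorke (1973).

**Normal form.** Newton's method is unaffected by affine changes of the unknowns and linear changes of the equations. Write $z=(u,v)\in\mathbb R\times\mathbb R^{d-1}$ and $F=(f,h)$, with $Df=0$ and $Dh=(0,I)$ at the fold. Put $\Delta=f_u-f_vh_v^{-1}h_u$.

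Since $\Delta_u=f_{uu}\ne0$ at the fold, the equations $h=0$, $\Delta=0$ have a solution depending smoothly on $\delta$. We take it as the origin. Linear changes close to the identity restore $Df=0$ and $Dh=(0,I)$ there, keeping $h=0$. Divide $f$ by $f_{uu}/2$, and add a linear function of $v$ to $u$ to remove the mixed quadratic terms. The result is

$$
f=\eta^2+u^2+Q(v)+O(|z|^3),\qquad h=v+O(|z|^2),\qquad \eta^2=\sigma^2\delta+O(\delta^2).
$$

Here $Q$ is a quadratic form, and $O(|z|^k)$ denotes a smooth function of $(z,\delta)$ vanishing to order $k$ at $z=0$. At $\delta=0$ the $u$ axis is $\ell$, with $u=t$.

We use $\xi=\Delta/2=u+O(|z|^2)$ and $v$ as local coordinates, and mark the next iterate by a tilde. Eliminating $\tilde v$ from $DF(z)\tilde z=DF(z)z-F(z)$ gives

$$
\tilde u=\frac{\xi^2-\eta^2+E}{2\xi},\qquad \tilde v=A+B\tilde u, \tag{8}
$$

where $E=Q(v)+O(|z|^3)$, $A=O(|z|^2)$ and $B=O(|z|)$.

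**Standard curves.** Fix a small $R>0$ and let $0\le\eta\le R$. In this subsection only,

$$
r=(\xi^2+\eta^2)^{1/2},\qquad s=(\tilde u^2+\eta^2)^{1/2}.
$$

A *standard curve* is a graph $v=\gamma(\xi)$ over a subinterval of $[-1.1R,1.1R]$, on which $r>0$ and

$$
|\gamma^{(j)}|\le r^{3/2-j},\qquad j=0,1,2.
$$

Its *hole* is the set where $\xi=0$ or $|\tilde u|>R$. For $\eta>0$ we define the angle $\theta\in(0,\pi)$ by $\xi=\eta\cot\theta$.

**Lemma 1.** *For small $R$, the following hold on every standard curve, with constants independent of $R$, $\eta$ and the curve.*

*(a) On each side of $\xi=0$ the function $\tilde u$ is increasing, $s\ge r/3$, and $|d^j\tilde v/d\tilde u^j|\le Crs^{1-j}$ for $j=0,1,2$.*

*(b) The hole lies in $|\xi|\le3\eta^2/R$. Its complement consists of at most two arcs. Each is mapped onto a standard curve, which satisfies $|\tilde\gamma^{(j)}|\le C\tilde r^{\,2-j}$.*

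*(c) If $\eta>0$, then on these arcs $\tilde\theta=2\theta+O(\eta)$ modulo $\pi$, and $d\tilde\theta/d\theta=2+O(s)$. The total variation of $d\tilde\theta/d\theta$ on any subarc is $O(\max s)$.*

*Proof.* Write $O_j(r^k)$ for a function whose $\xi$-derivatives of order $i\le j$ are $O(r^{k-i})$. Define $O_j(s^k)$ in the same way with $\tilde u$-derivatives.

Along the curve, $E=O_2(r^3)$, $A=O_2(r^2)$ and $B=O_2(r)$. Put $\zeta=\xi+\mathrm i\eta$. Then (8) gives

$$
\frac{d\tilde u}{d\xi}=\frac{r^2}{2\xi^2}\bigl(1+O_1(r)\bigr),\qquad
s=\frac{|\zeta^2+E|}{2|\xi|}=\frac{r^2}{2|\xi|}\bigl(1+O_2(r)\bigr). \tag{9}
$$

This proves the monotonicity and $s\ge r/3$. On each side of $\xi=0$ it also gives

$$
s\frac d{d\tilde u}=\beta\,r\frac d{d\xi},\qquad \beta=\frac{|\xi|}r\bigl(1+O_1(r)\bigr)=O_1(1).
$$

A function that is $O_2(r^k)$ therefore has $\tilde u$-derivatives of order $j\le2$ bounded by $Cr^ks^{-j}$. Applying this to $A$ and $B$ proves (a).

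If $|\xi|\ge2\eta$, then (9) gives $s\le\frac58|\xi|(1+O(R))<R$. If $|\xi|<2\eta$, then $s>R$ forces $|\xi|\le3\eta^2/R$. By monotonicity, at most one arc survives on each side of $\xi=0$. On these arcs $\tilde v=O_2(s^2)$, so

$$
\tilde\xi=\tilde u+O_2(s^2),\qquad \tilde r=s\bigl(1+O_2(s)\bigr). \tag{10}
$$

Hence $|\tilde\gamma^{(j)}|\le C\tilde r^{\,2-j}\le\tilde r^{\,3/2-j}$ for small $R$. This proves (b).

Since $d\theta=-\eta\,d\xi/r^2$, equations (9) and (10) give

$$
\frac{d\tilde\theta}{d\theta}=\frac{r^2}{\tilde r^2}\frac{d\tilde\xi}{d\xi}=2\bigl(1+O_1(r)\bigr)\bigl(1+O_1(s)\bigr).
$$

Both $\xi$ and $\tilde u$ are monotone on an arc and are $O(s)$, so the variation bound follows.

Finally, $\operatorname{arccot}(\tilde u/\eta)=2\theta+\arg(1+E/\zeta^2)$ modulo $\pi$. Since $E$ is real, the last term is $O(r|\sin2\theta|)=O(\eta)$. By (10), replacing $\tilde u$ by $\tilde\xi$ changes the angle by $O(\eta)$. ∎

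**Lemma 2.** *The set $\mathcal B(z_*)$ and the set of aligned pairs are open, and $(z_*+te,e)$ is aligned for small $t\ne0$.*

*Let $\Gamma$ be a compact $C^2$ arc whose tangent pairs are all aligned, and let $\Gamma_\delta\to\Gamma$ in $C^2$. Then, for some fixed $k$ and all small $\delta$, $N_\delta^k\circ\Gamma_\delta$ splits into a fixed number of standard curves. On them $\xi$ and its derivative with respect to the parameter of $\Gamma$ are bounded away from zero.*

*Proof.* Let $\delta=0$. For a small $\kappa$ consider the conditions

$$
0<|\xi|<\kappa^2,\qquad |v|<\kappa|\xi|,\qquad |dv|<\kappa|d\xi|. \tag{11}
$$

They imply $E=O(\kappa^2\xi^2)$ and $dE/d\xi=O(\kappa^2|\xi|)$. By (8), both $\tilde\xi/\xi$ and $d\tilde\xi/d\xi$ lie in $(1/3,2/3)$, and

$$
|\tilde v|\le C\tilde\xi^2,\qquad |d\tilde v/d\tilde\xi|\le C|\tilde\xi| .
$$

Thus (11) is preserved, and a pair is aligned exactly when one of its iterates satisfies (11). The first two conditions characterize $\mathcal B(z_*)$ in the same way. This proves the first statement. It also shows that, at each point of $\Gamma$, the iterated curve eventually satisfies the standard inequalities for $j=0,1$ strictly.

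For a fixed point and tangent, $\tilde\gamma''$ is an affine function of $\gamma''$. The estimates of Lemma 1 are pointwise, so this function is bounded by $C$ when $|\gamma''|\le r^{-1/2}$. Hence, in general,

$$
|\tilde\gamma''|\le C+2Cr^{1/2}|\gamma''| .
$$

Since $r\to0$ along the orbit, $\gamma''$ stays bounded. The inequality for $j=2$ therefore eventually holds strictly as well. Compactness of $\Gamma$ and continuity in $\delta$ complete the proof. ∎

We take $R$ so small that $(z_*+te,e)$ is aligned for $0<|t|\le R$. From now on $R$ is fixed and $\delta\downarrow0$.

**Evolution of densities.** Start from $\Gamma_\delta$ as in Lemma 2, with the parameter distributed according to a fixed density of bounded variation. Restart the clock after the $k$ preliminary steps. A point in a hole is *ejected* at the next step and is then discarded.

After $n$ steps, the surviving mass $M_n$ lies on finitely many standard curves. Let $\rho_\alpha(\theta)$ be its densities on these curves, extended by zero to $\mathbb R$. Put

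$$
V_n=\sum_\alpha\operatorname{Var}\rho_\alpha,\qquad V_n(J)=\sum_\alpha\operatorname{Var}_J\rho_\alpha,\qquad n_\delta=\lceil\log^2\eta\rceil .
$$

Note that $\sum_\alpha\sup\rho_\alpha\le V_n$.

**Lemma 3.** *With $\lambda=\sqrt{2/3}$ we have $V_n\le C(1+\lambda^n/\eta)$, where $C$ is independent of $n$ and $\delta$. For each compact interval $J\subset(0,\pi)$, $V_n(J)\to0$ uniformly in $n\ge n_\delta$.*

*Proof.* Since $|d\xi/d\theta|=r^2/\eta$, we have $V_0\le C/\eta$.

Two steps remove at most three intervals from a curve. By Lemma 1, they lie within $o(1)$ of $\pi/4$, $\pi/2$ and $3\pi/4$. Each new endpoint adds the value of $\rho$ there to the variation. That value is at most the variation plus the mean of $\rho$ on the adjacent interval of length $\pi/10$. These adjacent intervals are disjoint. The remaining pieces therefore have total variation at most

$$
2\operatorname{Var}\rho+\frac{10}\pi\int\rho .
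$$

Each piece is then multiplied by the reciprocal derivative of the two-step angle map, and reparametrized monotonically. By Lemma 1(c), the supremum plus the variation of this weight is $1/4+O(R)\le1/3$. Thus

$$
V_{n+2}\le\tfrac23V_n+2 .
$$

The same argument for one step gives $V_1\le C(V_0+1)$, and the first claim follows.

Let $J=[\kappa,\pi-\kappa]$ and $J'=[\kappa/3,\pi-\kappa/3]$. For small $\delta$, the preimage of $J$ on a curve consists of at most two disjoint arcs in the interior of $J'$. They stay away from the hole, so no new cut appears in $J$. On them $s\le C_\kappa\eta$. Lemma 1(c) gives

$$
V_{n+1}(J)\le\tfrac23V_n(J')+C_\kappa\eta V_n .
$$

Iterating a fixed number $m$ of times gives $V_n(J)\le C(2/3)^m+o(1)$ for $n\ge n_\delta$. Since $m$ is arbitrary, the second claim follows. ∎

**Lemma 4.** *Up to an error tending to zero in total variation, the ejection time and the landing point are distributed as $(\hat n,\hat\Gamma(t))$, where:*

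*(a) $t$ is independent of the random pair $(\hat n,\hat\Gamma)$, and its law is the normalized restriction of $\nu$ to $|t|>R$;*

*(b) $\sqrt\delta\,\hat n$ converges in law to an exponential variable of rate $\nu(|t|>R)=\sigma/(\pi R)$;*

*(c) $\hat\Gamma(t)\to z_*+te$ in $C^2$ on compact subsets of $\{|t|>R\}$, uniformly over all outcomes.*

*Proof.* A hole has $\theta$-length $O(\eta)$, so $M_n-M_{n+1}\le C(\eta+\lambda^n)$ by Lemma 3. For each fixed $n$, continuity gives $M_n=1$ when $\delta$ is small. Hence $M_{n_\delta}\to1$.

Let $n\ge n_\delta$, and let $b_\alpha$ be the infimum of $\rho_\alpha$ on $[\pi/4,3\pi/4]$. For $J=[\kappa,\pi-\kappa]$ with $\kappa<\pi/4$,

$$
\Bigl|\pi\sum_\alpha b_\alpha-M_n\Bigr|\le\pi V_n(J)+2\kappa V_n .
$$

Lemma 3 therefore gives $\sum b_\alpha=M_n/\pi+o(1)$. It also shows that replacing $\rho_\alpha$ by $b_\alpha$ on the holes changes the ejected measure by $o(\eta)$. Both estimates are uniform in $n$.

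If $b_\alpha>0$, the curve extends across $|\xi|<\eta$, and $t=\tilde u$ maps its hole, apart from $\xi=0$, bijectively onto $\{|t|>R\}$. On the hole $r\sim\eta$, so (9) gives, uniformly in $t$,

$$
\left|\frac{d\theta}{dt}\right|=\frac{\eta}{2s^2}\bigl(1+O(\eta)\bigr)=\frac{\eta}{2t^2}\bigl(1+o(1)\bigr).
$$

Up to a total error $o(\eta)$, the measure ejected at step $n+1$ thus has density $b_\alpha\eta/(2t^2)$ on the image of the hole of curve $\alpha$. These images satisfy (c) by Lemma 1(a). Integrating in $t$ gives

$$
M_{n+1}=\Bigl(1-\frac{\eta}{\pi R}\Bigr)M_n+o(\eta),\qquad\text{so}\qquad M_n=e^{-n\eta/(\pi R)}+o(1).
$$

For fixed $S$, the errors sum to $o(1)$ over $n\le S/\eta$. The mass remaining after that time is arbitrarily small for large $S$. Since $\eta\sim\sigma\sqrt\delta$, this proves (a) and (b). ∎

*Proof of Theorem 1.* First start on an aligned arc. The sets $E_{ij}$ and $A_{ik}$ are open in $\ell_i$. Up to an arbitrarily small $\nu_i$-measure, replace their parts in $|t|>R$ by finitely many compact intervals. Apply Lemma 4 and classify the ejection by the value of $t$.

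If $t$ lies in an interval of $E_{ij}$, then for small $\delta$ the orbit reaches $L_j$ in a bounded number of steps.

If $t$ lies in an interval of $A_{ik}$, condition on that interval and on $(\hat n,\hat\Gamma)$. The point then has a fixed smooth density on an arc that converges in $C^2$ to an arc aligned with $z^k$. Lemma 4 applies again. It applies uniformly in $\hat\Gamma$, because it holds for every choice of $\Gamma_\delta\to\Gamma$.

If $t\in Z_i$, we stop following the orbit.

By induction, any fixed number of rescaled waiting times and destinations converge jointly to those of $Y$, supplemented by jumps from $z^i$ to itself at rate $\nu_i(A_{ii}\cap\{|t|>R\})$. Such jumps do not change the law of $Y$. All rates are finite, so the number of jumps before time $\tau$ is tight, and almost surely none occurs exactly at $\tau$. An orbit that is still being followed near a fold has not reached a root. This proves all the inequalities for initial laws on aligned arcs.

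Since $DN_0$ is invertible almost everywhere, preimages of null sets are null. For almost every $z\in\mathcal B(z^i)$, all the matrices $DN_0^n(z)$ are therefore invertible. By (11) there is then a vector $w$ with $(z,w)$ aligned. A small box around $z$ is foliated by aligned segments parallel to $w$. Fubini's theorem and Fatou's lemma give the result for the uniform density on such a box. Finite mixtures of these densities approximate any density on $\mathcal B(z^i)$ in $L^1$. ∎

### 4.3 Case I: Equal masses, loss of the outer collinear points

Let $\mu=1/2$, $a=3\epsilon/8$ and $\delta=\epsilon-\epsilon_2$. Put $g(x)=\Omega_x(x,0)$ and $W(x)=\Omega_{yy}(x,0)$. Wherever $g'W\ne0$, the Newton map sends the axis to itself by $N(x)=x-g/g'$.

For $x>1/2$ put $r=x-1/2$ and $S_k=r^{-k}+(1+r)^{-k}$. Then

$$
g=x-\tfrac12S_2+\tfrac a2S_4,\qquad g'=1+S_3-2aS_5,\qquad g''=10aS_6-3S_4 . \tag{12}
$$

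The sequence $S_k$ is log-convex in $k$, so $S_5S_6\le S_4S_7$. It follows that $S_6/S_4$ decreases in $r$, from $\infty$ to $0$. Hence $g''$ changes sign once, from positive to negative, at a point $x_c$. Since $g'$ runs from $-\infty$ to the limit $1$, the function $g$ has exactly one critical point, a minimum $x_m<x_c$.

At $\epsilon_2$ this minimum is the double zero $x_*$, and

$$
0.15<a<0.155 . \tag{13}
$$

Indeed, $g(1)=-\frac{11}9+\frac{656}{81}a$ is negative for $a=0.15$. For $a=0.155$, (12) gives $g(1)>0.033$, $-0.67<g'(1)<0$ and $g'(1.04)>0$. Convexity then gives $\min g>0.033-0.67\times0.04>0$.

**Theorem 2.** *At $\epsilon_2$ the equation $N(X)=1/2$ has a unique solution $X>x_c$. Put*

$$
\Lambda=\frac{\sigma}{2\pi}\left(\frac1{x_*^2-1/4}+\frac{2X}{X^2-x_*^2}\right),\qquad
\sigma^2=\frac{3S_4}{8(10aS_6-3S_4)}\bigg|_{x=x_*} . \tag{14}
$$

*For every initial density on the planar open set $\mathcal B(x_*,0)\cup\mathcal B(-x_*,0)$ and every $\tau>0$,*

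$$
\lim_{\epsilon\downarrow\epsilon_2}\mathbb P\left(\mathcal N>\frac{\tau}{\sqrt{\epsilon-\epsilon_2}}\right)=e^{-\Lambda\tau}.
$$

*The probability of converging to $L_1=(0,0)$ tends to one.*

*Proof.* Both folds have the $x$ axis as kernel line. We classify its points at $\epsilon_2$.

On $(1/2,x_c]$ the function $g$ is convex with a double zero. Orbits starting there converge monotonically to $x_*$.

On $(x_c,\infty)$ we have $N'=gg''/g'^2<0$, and $N$ decreases from $N(x_c)\in(x_*,x_c)$ to $0$. This defines $X$. The interval $(x_c,X)$ is mapped into $(1/2,x_c)$, and $(X,\infty)$ is mapped into $(0,1/2)$. The negative half of the axis is symmetric.

For $|x|<1/2$, equation (1) gives

$$
g(x)=(17-128a)x+\sum_{k=3,5,\dots}(k+1)2^{k+2}\left[1-\tfrac{2a}3(k+2)(k+3)\right]x^k .
$$

By (13) every coefficient is negative. So $-g$ is increasing and convex on $(0,1/2)$, and orbits in $(-1/2,1/2)$ converge monotonically to $0$. Also $W(0)=32a-7\ne0$, so $L_1$ is non-degenerate. The non-collinear points are non-degenerate because $a<\bar a$.

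On each of the three intervals of the axis, $N$ and $W$ are non-constant rational functions. Only countably many orbits can therefore meet a primary or a zero of $g'$, $W$ or $N'$. Apart from these, the points with $1/2<|x|<X$ are aligned with one of the folds, and all other points converge to $L_1$.

Thus the rates to $\dagger$ and to the non-collinear points vanish. From either fold the rate to $L_1$ is

$$
\frac\sigma{2\pi}\int_{\{|x|<1/2\}\cup\{|x|>X\}}\frac{dx}{(x-x_*)^2}=\Lambda ,
$$

with $\sigma^2=2\partial_\epsilon g/g''$. The absorption time of $Y$ is therefore exponential with rate $\Lambda$, and Theorem 1 applies. ∎

Evaluating (14) by hand gives $x_*\approx1.009$, $X\approx2.446$ and $\Lambda\approx0.134$. At the value $\epsilon=0.4031$ used by Zotos (2017), the time scale $1/(\Lambda\sqrt\delta)$ is about 1200 iterations. This is consistent with his finding that 500 iterations are far too few. The comparison is only indicative, since Theorem 2 has no error bound at finite $\delta$.

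Convergence with probability tending to one cannot be strengthened to convergence of almost every point of the plane for all small $\delta$.

**Proposition 3.** *For every sufficiently large integer $p$ there is an open interval of values $\epsilon>\epsilon_2$ on which the planar Newton map has an attracting cycle of period $p$ on the $x$ axis. These intervals accumulate at $\epsilon_2$.*

*Proof.* We first show that $W<0$ on $[x_*,x_c]$ at $\epsilon_2$. By (2), $2W=2-S_3+aS_5$. Its derivative $3S_4-5aS_6$ changes sign once, from negative to positive, so it suffices to check the endpoints. At $x_*$ use (5).

At $x_c$ we have $r^2\le S_4/S_6=10a/3$. Thus $r<0.72$ by (13), and $S_3>2.87$. Using $S_4S_5\le S_3S_6$, we obtain $2W\le2-0.7S_3<0$.

For small $\delta>0$ the function $g$ is positive on $(1/2,\infty)$. On $(1/2,x_m)$ the map $N$ increases from $1/2$ to $+\infty$. So $x_c$ has a unique preimage $x_b$ there. It is continuous in $\delta$ and tends to $x_*$ as $\delta\downarrow0$. On $(x_m,x_c]$ we have $N(x)<x$, and $N(x)\to-\infty$ as $x\downarrow x_m$.

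Put $c_k=N^k(x_c)$. Let $\delta_k$ be the first value of $\delta$ at which $c_0,\dots,c_k$ do not all exceed $x_m$. It is positive, because at $\delta=0$ the orbit stays above $x_*$. Moreover $\delta_k\to0$, because for fixed $\delta>0$ the steps in $(x_m,x_c]$ are bounded below.

At $\delta_k$, the first index $j$ with $c_j=x_m$ is $k$. Otherwise $c_{j+1}$ would tend to $-\infty$ as $\delta\uparrow\delta_k$, contrary to the definition of $\delta_k$.

Consequently $c_{k+1}$ is continuous on $(0,\delta_k)$, exceeds $x_m$ for small $\delta$, and tends to $-\infty$ at $\delta_k$. For some $\delta$ in this interval it equals $x_b$. This gives a cycle of period $p=k+2$ in $[x_b,x_c]$. For large $p$, $W$ is bounded away from zero on that interval.

On the axis the Jacobian of the planar map is

$$
\operatorname{diag}\left(N'(x),\ (x-N(x))\frac{W'(x)}{W(x)}\right).
$$

One multiplier of the cycle is zero, because $N'(x_c)=0$. The step lengths sum to $2(x_c-x_b)$. By the inequality of arithmetic and geometric means, the other multiplier has modulus at most $(C/p)^p$. For large $p$ the cycle is attracting, and so it persists for nearby $\epsilon$. ∎

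In particular, the truly non-converging initial conditions have non-empty interior in the $(x,\epsilon)$ plane. Zotos (2017) had suspected the existence of truly non-converging points in that plane on numerical grounds.

### 4.4 Case II: Unequal masses

**Corollary 1.** *Let $\mu<1/2$. The lower bound (7) holds at each of the folds at $\epsilon^{(1)}$, $\epsilon^{(2)}$ and $\epsilon^T$.*

*At $\epsilon^{(1)}$, let $L_j$ be either of the two libration points beyond $P_2$. There is a constant $w_j>0$ such that, for every initial density on $\mathcal B(z_*)$,*

$$
\liminf_{\delta\downarrow0}p_j(\delta,\tau)\ge w_j\left(1-e^{-b\tau}\right)>0.
$$

*Proof.* The first claim follows from Proposition 2 and Theorem 1. By Proposition 2(b), both points beyond $P_2$ exist and are non-degenerate at $\epsilon^{(1)}$. They lie on the kernel line, so their basins meet it in sets $E_j$ of positive $\nu$-measure. Considering only the first jump of $Y$ gives the bound, with $w_j=\nu(E_j)/b$. ∎

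The order $\delta^{-1/2}$ at $\epsilon^{(1)}$ is therefore sharp for every mass ratio. Moreover, for $\mu<1/2$, every fixed disc in $\mathcal B(z_*)$ is eventually shared by at least two basins. The lower bounds on their shares do not depend on the disc.

### 4.5 Case III: Equal masses, loss of the non-collinear points

Let $\mu=1/2$ and $\delta=\epsilon-\epsilon_4$. At $\epsilon_4$ the whole Hessian vanishes at the two points with $r_1=r_2=\bar r$. Theorem 1 does not apply, and our result is weaker.

Let $\bar r_\delta$ be the minimum point of $\varphi_1=\varphi_2$ near $\bar r$, and use the local coordinates $u_i=r_i-\bar r_\delta$. Let $\mathcal B_4$ be the set of points whose $N_0$-orbit converges to one of the two degenerate points, with $u_1/u_2$ tending to a finite non-zero limit.

**Proposition 4.** *The set $\mathcal B_4$ is open and non-empty. There is $\alpha>0$ such that, for every initial density on $\mathcal B_4$, $\mathbb P(\mathcal N>\delta^{-\alpha})\to1$ as $\delta\downarrow0$.*

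*Proof.* Up to a constant factor, $\partial\Omega/\partial u_i=\eta^2+u_i^2+O(u_i^3)$, where $\eta^2\asymp\delta$. By the chain rule, the Cartesian Newton step takes the form

$$
\left[\operatorname{diag}(2u_i)+O(\eta^2+|u|^2)\right]w=-\left(\eta^2+u_i^2+O(u_i^3)\right)_{i=1,2},\qquad \tilde u=u+w+O(|w|^2), \tag{15}
$$

with smooth remainders.

Consider a sector $\min|u_i|\ge\kappa|u|$, and the range $K_0\eta\le|u|\le R$, with $R$ small and $K_0$ large. There (15) gives $\tilde u=u/2+\mathcal E(u)$, where

$$
|\mathcal E|/|u|+|D\mathcal E|\le C_\kappa\left(|u|+\eta^2/|u|^2\right).
$$

Along an orbit in this range, these errors sum to $O(R+K_0^{-2})$. For $\eta=0$ this shows that $\mathcal B_4$ is open and non-empty. For $\eta>0$ it shows that $2^kN_\delta^k$ remains $C^1$-close to the identity on a small disc well inside the sector, until the image has distance of order $K_0\eta$ from the origin.

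Discard an arbitrarily small part of the initial mass. Since $N_0$ is almost everywhere a local diffeomorphism, after a fixed number of steps the rest has bounded density on finitely many such discs. After $O(|\log\eta|)$ further steps, $U=u/\eta$ has bounded density and bounded support, uniformly in $\delta$. The angles $\theta_i=\operatorname{arccot}U_i$ then have uniformly bounded density on the torus $(\mathbb R/\pi\mathbb Z)^2$.

Let $D_K$ be the set where $K^{-1}\le|U_i|\le K$ for $i=1,2$. Its complement has measure $O(1/K)$. On $D_{2K}$, the functions $U_i^{\pm1}$ and their first two $\theta$-derivatives are bounded by powers of $K$. Substituting $u=\eta U$ in (15) therefore gives

$$
\|\tilde\theta-2\theta\|_{C^2(D_{2K})}\le C\eta K^m
$$

for a fixed integer $m$, whenever the right side is small.

Take $K=\eta^{-1/(m+3)}$. Multiply the error $\tilde\theta-2\theta$ by a cutoff that equals one on $D_K$, is supported in $D_{2K}$, and has $C^2$ norm $O(K^2)$. This gives a torus map that agrees with Newton's map on $D_K$ and tends to the doubling map in $C^2$.

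By bounded distortion for $C^2$ expanding maps, the Jacobian of each inverse branch of each iterate varies by a uniformly bounded factor. All forward images of a bounded density are thus uniformly bounded. The probability of being outside $D_K$ at some time within $n$ steps is therefore $O(n/K)$. Any $\alpha<1/(2m+6)$ works. ∎

## 5 Discussion and conclusions

We have explained the slow Newton-Raphson convergence of the pseudo-Newtonian problem analytically. All statements concern the iteration in exact arithmetic. The main results are the following.

1. For every mass ratio, the maximum number of libration points is thirteen.
2. Past a fold in any dimension, the iterates are trapped for a time of order $\delta^{-1/2}$. They leave along the kernel line with intensity $\sigma\,dt/(2\pi t^2)$. The running time and the final root are governed by a Markov chain computed from that line, as specified in Theorem 1.
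3. For equal masses, just above $\epsilon_2$, the rescaled number of iterations has an exponential limit law with the rate (14). The final state is $L_1$ with probability tending to one.
4. On parameter intervals accumulating at $\epsilon_2$, open sets of initial conditions are captured by cycles and never converge.
5. For every $\mu<1/2$ the same time scale occurs at $\epsilon^{(1)}$, where the former basin is shared by at least two surviving libration points.
6. For equal masses, just above $\epsilon_4$, most of the former attracting set $\mathcal B_4$ needs at least $(\epsilon-\epsilon_4)^{-\alpha}$ iterations, so it appears as non-converging under any fixed iteration limit.

Two questions remain open. For equal masses we have not found the sharp exponent or the limit law at $\epsilon_4$. For unequal masses we have not determined when the remainder sets $Z_i$ have zero length, which would turn the bounds of Theorem 1 into an exact law.

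## References

Canela, J., Alsedà, L., Fagella, N., Sardanyés, J.: Dynamical mechanism behind ghosts unveiled in a map complexification. arXiv:2110.06819 (2021)

Chernov, N., Dolgopyat, D.: Brownian Brownian motion I. Mem. Am. Math. Soc. **198** (2009)

Curry, J.H., Garnett, L., Sullivan, D.: On the iteration of a rational function: computer experiments with Newton's method. Commun. Math. Phys. **91**, 267 (1983)

Dubeibe, F.L., Lora-Clavijo, F.D., González, G.A.: Pseudo-Newtonian planar circular restricted 3-body problem. Phys. Lett. A **381**, 563 (2017). arXiv:1605.06204

Elipe, A.: On the restricted three-body problem with generalized forces. Astrophys. Space Sci. **188**, 257 (1992)

Griewank, A.O.: Analysis and modification of Newton's method at singularities. PhD thesis, Australian National University (1980)

Keller, G., Liverani, C.: Rare events, escape rates and quasistationarity: some exact formulae. J. Stat. Phys. **135**, 519 (2009). arXiv:0810.2229

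Lasota, A., Yorke, J.A.: On the existence of invariant measures for piecewise monotonic transformations. Trans. Am. Math. Soc. **186**, 481 (1973)

Reddien, G.W.: On Newton's method for singular problems. SIAM J. Numer. Anal. **15**, 993 (1978)

Skowronek, Ł., Góra, P.F.: Chaos in Newtonian iterations: searching for zeros which are not there. arXiv:nlin/0703061 (2007)

Strang, G.: A chaotic search for $i$. College Math. J. **22**, 3 (1991)

Suraj, M.S., et al.: Unveiling the basins of convergence in the pseudo-Newtonian planar circular restricted four-body problem. arXiv:1904.08176 (2019)

Szebehely, V.: Theory of Orbits. Academic Press, New York (1967)

Zotos, E.E.: Basins of convergence of equilibrium points in the pseudo-Newtonian planar circular restricted three-body problem. Astrophys. Space Sci. **362** (2017). arXiv:1710.03598

Zotos, E.E.: Exploring the planar circular restricted three-body problem with prolate primaries. J. Nonlinear Model. Anal. **2**, 411 (2020)

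Zotos, E.E., et al.: Revealing the Newton-Raphson basins of convergence in the circular pseudo-Newtonian Sitnikov problem. arXiv:1812.11849 (2018)
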